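# Is There a Short Proof of the Linear Rate in Markov Games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Lee and Yang showed that the decentralized algorithm Homotopy-PO converges at a global linear rate to the Nash equilibrium set of every two-player zero-sum discounted Markov game. We give a short proof for the same algorithm, with a wider range of stepsizes and better polynomial dependence on the parameters. The main new step is that the Minty variational inequality fails by at most a constant times the *cube* of the distance to an equilibrium. The Euclidean potential used for matrix games therefore works near the equilibrium set. The proof needs no visitation distributions, no performance difference lemma and no time-varying potential.

## 1 Introduction

Two-player zero-sum Markov games [11] are the basic model of competition in multi-agent reinforcement learning. A game with one state is a matrix game. There, optimistic gradient descent/ascent (OGDA) converges linearly [14], and the proof has two ingredients. The Minty variational inequality (MVI) makes a Euclidean potential decrease, and an error bound makes the decrease proportional to the potential.

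With several states the MVI can fail arbitrarily close to equilibrium [3]. Song, Lee and Yang [12] nevertheless obtained a global linear rate. Their algorithm, Homotopy-PO, alternates OGDA with a slower method called Averaging OGDA. To analyze OGDA, they restore the MVI by weighting the states with two visitation distributions. These weights move with the iterates, so their drift must be controlled together with the convergence. This raises the question:

> *Can the linear rate be proved with the unweighted potential of matrix games?*

We show that it can.

**Our contribution.** We prove the main theorem of [12] (Theorem 3.5 there) at full strength. The algorithm is theirs, and so is the division of the analysis into global convergence, geometric boundedness and local linear convergence. We simplify the proof in three ways.

First, Lemma 5.1 shows in a few lines that the violation of the MVI is cubic. The progress of OGDA is quadratic and absorbs it. This removes the visitation weights and their stability analysis.

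Second, one inequality (Lemma A.1) serves both base algorithms, and each property of Averaging OGDA reduces to a short induction.

Third, the switching argument uses only two consecutive epochs, so no estimates are chained across epochs.

We quote two classical results, Facts 2.1 and 2.2, and use no lemma of [12].

### 1.1 Related work

**Linear rates.** The closest work is [12], and we know of no other proof of its theorem. Deriving linear rates from error bounds follows Tseng [13] and Gilpin et al. [6]. Our potential and progress estimate follow the matrix-game analysis of Wei et al. [14]. Lemma A.1 is a form of the standard inequality for optimistic steps [9, 10].

**Relaxed Minty conditions.** Letting the progress of a method pay for a small violation of the MVI is the idea behind the weak MVI of Diakonikolas et al. [4]. Anagnostides et al. [1] use a weighted Minty property for games with a single controller. Lemma 5.1 has no weights and makes no assumption on the transitions.

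**Averaging techniques.** The upper and lower value estimates of Averaging OGDA come from Zhang et al. [17], and its weights from Jin et al. [7]. Our proof of Theorem 4.1 streamlines the regret argument of [17, 12]. Yang and Ma [16] earlier removed a logarithm from a finite-horizon analysis by an induction with these weights.

**Other algorithms.** Wei et al. [15] prove a sublinear last-iterate rate, and Cen et al. [2] prove a linear rate for entropy-regularized games. A recent preprint of Li [8] also concerns symmetric policy optimization in zero-sum Markov games. Its text was not available to us, and we make no comparison with it.

## 2 Notations and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\Delta_A$ for the probability simplex in $\mathbb R^A$. For an $A\times B$ matrix $G$, let $\operatorname{val}G=\min_{x\in\Delta_A}\max_{y\in\Delta_B}x^\top Gy$ and
$$\operatorname{gap}(G,(x,y))=\max_b\,(G^\top x)(b)-\min_a\,(Gy)(a).$$

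**Markov game.** There are $S$ states, $A$ actions for the min-player and $B$ for the max-player. The rewards are $R_s(a,b)\in[0,1]$, the transition kernel is $\mathbb P$, and the discount factor is $\gamma\in[0,1)$. Put
$$h=\frac1{1-\gamma},\qquad n=A+B .$$
A policy pair $z=(x,y)$ has components $z_s=(x_s,y_s)\in\mathcal Z_s=\Delta_A\times\Delta_B$. Each $\mathcal Z_s$ has diameter at most $2$. The Euclidean projection $\mathcal P$ onto $\mathcal Z=\prod_s\mathcal Z_s$ acts state by state. For $v\in\mathbb R^S$ define
$$Q_s[v](a,b)=R_s(a,b)+\gamma\sum_{s'}\mathbb P(s'|s,a,b)\,v(s').$$
These entries are nondecreasing in $v$ and $\gamma$-Lipschitz for $\|\cdot\|_\infty$. They lie in $[0,h]$ when $v\in[0,h]^S$.

The discounted value $V^z\in[0,h]^S$ solves $V^z(s)=x_s^\top Q_s[V^z]y_s$. The best-response values are $V^{x,\dagger}(s)=\max_yV^{x,y}(s)$ and $V^{\dagger,y}(s)=\min_xV^{x,y}(s)$.

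**Nash equilibrium.** A pair is a Nash equilibrium if $V^{x,\dagger}=V^{\dagger,y}$. Let $\mathcal Z^*$ be the set of such pairs, and let $d(z)=\operatorname{dist}(z,\mathcal Z^*)$.

**Fact 2.1** ([11]; see also [5]). *The minimax value $v^*(s)=\min_xV^{x,\dagger}(s)=\max_yV^{\dagger,y}(s)$ exists. It satisfies $v^*(s)=\operatorname{val}Q^*_s$, where $Q_s^*=Q_s[v^*]$. Moreover, $\mathcal Z^*=\prod_s\mathcal Z_s^*$, where $\mathcal Z^*_s$ is the set of saddle points of the matrix game $Q_s^*$.*

**Fact 2.2** ([6, Lemma 4]). *For every matrix $G$ there is $\varphi(G)>0$ such that, on $\Delta_A\times\Delta_B$, the function $\operatorname{gap}(G,\cdot)$ is at least $\varphi(G)$ times the distance to the set of saddle points of $G$.*

As in [12], let $c_+=\min_s\varphi(Q_s^*)$. With $\kappa=\sqrt S\,h/c_+$, we have
$$d(z)\le\frac{\kappa}{h}\max_s\operatorname{gap}(Q_s^*,z_s).\tag{1}$$

We assume $\mathcal Z^*\ne\mathcal Z$, since otherwise there is nothing to prove. Then $\kappa\ge1$. Indeed, at some state a pure action is not optimal, say action $a$ of the min-player. Let $x^*$ be the optimal strategy nearest to the vertex $\mathbf 1_a$, and let $y^*$ be optimal. The gap of $(\mathbf 1_a,y^*)$ is at most $h(1-x^*(a))\le h\|\mathbf 1_a-x^*\|$, so $c_+\le h$.

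**Elementary estimates.** The vectors $V^z$ and $v^*$ are fixed points of $\gamma$-contractions. Hence, for every $v\in\mathbb R^S$,
$$\|V^z-v\|_\infty\le h\max_s\big|x_s^\top Q_s[v]y_s-v(s)\big|,\tag{2}$$
$$\|v^*-v\|_\infty\le h\max_s\big|\operatorname{val}Q_s[v]-v(s)\big|.\tag{3}$$
Taking $v=V^{z'}$ in (2) gives
$$\|V^z-V^{z'}\|_\infty\le h^2\max_s\|z_s-z_s'\|_1\le h^2\sqrt n\,\|z-z'\|.\tag{4}$$

For $u,w\in[0,h]^S$ define the update directions
$$F_s(z;u,w)=\big(Q_s[u]y_s,\,-Q_s[w]^\top x_s\big),\qquad F(z)=F(z;V^z,V^z).$$
Their entries have absolute value at most $h$, and
$$\|F_s(z;u,w)-F_s(z';u',w')\|_\infty\le h\sqrt n\,\|z_s-z_s'\|+\gamma\|(u,w)-(u',w')\|_\infty.\tag{5}$$
Since $h+\gamma h^2=h^2$ and $F$ has $Sn$ entries, (4) and (5) give
$$\|F(z)-F(z')\|\le\sqrt S\,nh^2\|z-z'\|.\tag{6}$$
Finally, let $p\in\mathcal Z^*$. Then $V^p=v^*$, and the saddle-point property gives $\langle F(p),z-p\rangle\ge0$ for all $z\in\mathcal Z$. Thus
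$$p=\mathcal P(p-\tau F(p))\qquad\text{for all }\tau>0.\tag{7}$$

**Interaction protocol.** At each iteration a player observes the Markov decision process induced by the opponent's current policy. From it the min-player can compute $Q_s[u]y_s$, $V^z$ and $V^{\dagger,y}$, and likewise for the max-player. The algorithms below need nothing else.

## 3 Homotopy-PO and Its Global Linear Convergence

### 3.1 The base algorithms

We recall the algorithms of [12], numbering the iterations of each call from $1$. Given an input $z^1=\tilde z^1$ and a stepsize $\tau$, both base algorithms play $z^1,z^2,\dots$, where
$$z^{t+1}=\mathcal P(\tilde z^t-\tau g^t),\qquad \tilde z^{t+1}=\mathcal P(\tilde z^t-\tau g^{t+1}).\tag{8}$$

**OGDA** takes $\tau=\eta$ and $g^t=F(z^t)$.

**Averaging OGDA** takes $\tau=\eta'$ and $g^t=F(z^t;\underline V^t,\overline V^t)$. It uses the weights
$$\alpha_t=\frac{2h}{2h+t-1},\qquad\alpha_t^j=\alpha_j\prod_{i=j+1}^t(1-\alpha_i)\quad(1\le j\le t).$$
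In the notation of [12], $\alpha_t=\frac{H+1}{H+t}$ with $H=\frac{1+\gamma}{1-\gamma}=2h-1$. The value estimates start at $\underline V^1=V^{\dagger,y^1}$ and $\overline V^1=V^{x^1,\dagger}$, and then
$$\underline V^{t+1}(s)=\min_a\sum_{j=1}^t\alpha_t^j\big(Q_s[\underline V^j]y_s^j\big)(a),\qquad
\overline V^{t+1}(s)=\max_b\sum_{j=1}^t\alpha_t^j\big(Q_s[\overline V^j]^\top x_s^j\big)(b).\tag{9}$$
The output after $t$ iterations is $\hat z^t=(\hat x^t,\hat y^t)=\sum_{j\le t}\alpha_t^jz^j$.

The weights $\alpha_t^j$ sum to $1$ over $j$, because $\alpha_1=1$. They increase with $j$, because $\alpha_t^{j+1}/\alpha_t^j=(2h+j-1)/j$.

### 3.2 The switching scheme

Homotopy-PO runs in epochs $k=1,2,\dots$. Epoch $k$ has two steps.

1. Run Averaging OGDA for $2^k$ iterations from the last pair played. For $k=1$, start from an arbitrary pair.
2. Run OGDA for $4^k$ iterations from the output of step 1.

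A run with a finite horizon is an initial segment of this infinite run.

### 3.3 Global linear convergence

From now on the stepsizes satisfy
$$0<\eta\le\frac1{8\sqrt S\,nh^2},\qquad0<\eta'\le\frac1{8nh}.\tag{10}$$

**Theorem 3.1** (Global Linear Convergence). *Let $z^0,z^1,\dots$ be all the pairs played by Homotopy-PO. For every $t\ge0$,*
$$d(z^t)^2\le4S\,(1-c\eta^2)^{t-T_0},\qquad T_0=\frac{M}{\eta^2\min\{\eta,\eta'\}^2},$$
*where*
$$c=\frac{c_+^2(1-\gamma)^2}{2^{13}S}\in(0,1),\qquad M=\frac{2^{37}S^6(A+B)^3}{c_+^6(1-\gamma)^{16}}.$$

Appendix D deduces this from Theorems 4.1, 4.2 and 5.2 below.

**Comparison with the original statement.** Theorem 3.5 of [12] assumes $\eta\le\frac{(1-\gamma)^{5/2}}{32\sqrt S(A+B)}$ and $\eta'\le\frac{1-\gamma}{16\max\{A,B\}}$. These conditions imply (10). Its conclusion is
$$d(z^t)^2\le\frac{16S^2}{1-\gamma}\,(1-c\eta^2)^{\,t-M\log^2(1/(\eta\eta'))/(\eta^4\eta'^2)},$$
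with $c=\Omega(c_+^2/\operatorname{poly}(S,A,B,h))$ and $M=\operatorname{poly}(S,A,B,h,1/c_+)$. Theorem 3.1 implies this, because $\min\{\eta,\eta'\}\ge\eta\eta'$ and $\log(1/(\eta\eta'))\ge1$. For comparison, the proof in [12] gives $c$ of order $c_+^2/(S^3h^4)$ and $M=\widetilde O(S^{10}n^3h^{25}/c_+^6)$.

**Decentralized implementation.** The algorithm is unchanged, so it is decentralized and symmetric. Rationality follows by the reduction used in [15, 12]. A stationary opponent is equivalent to an opponent with one action, and (10) still holds in that game. Theorem 3.1 then gives linear convergence to the set of best responses.

## 4 Global Convergence and Geometric Boundedness of Averaging OGDA

Averaging OGDA must bring an arbitrary pair close to $\mathcal Z^*$. It must also lose little accuracy when its input is already close. Both properties are proved in Appendix C.

**Global convergence.** The difference $\overline V^{t+1}-\underline V^{t+1}$ bounds the gap of $\hat z^t$. A regret bound gives a scalar recursion for this difference.

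**Theorem 4.1** (Global Convergence). *For every input and every $t\ge1$, Averaging OGDA satisfies*
$$d(\hat z^t)\le\frac{16\kappa h^2}{\eta' t}.$$

**Geometric boundedness.** We compare the run with one fixed equilibrium. A suitably scaled bound on the deviation doubles at each step.

**Theorem 4.2** (Geometric Boundedness). *For every input and every $t\ge1$, Averaging OGDA satisfies*
$$\max\{d(z^t)^2,\,d(\hat z^t)^2\}\le Sh^2\,4^{t-1}d(z^1)^2.$$

## 5 Local Linear Convergence of OGDA

**The challenge.** OGDA uses $V^z$ in place of $v^*$. At distance $\delta$ from an equilibrium $p$, estimate (4) gives $\|V^z-v^*\|_\infty=O(\delta)$. This perturbs $\langle F(z),z-p\rangle$ by $O(\delta^2)$. The progress of OGDA is also of order $\delta^2$, so shrinking the neighborhood does not help this estimate.

**Our strategy.** The first-order part of $V^z-v^*$ comes from what each player loses against the opponent's equilibrium strategy. The same losses enter $\langle F(z),z-p\rangle$ with a favorable sign, and near $p$ they outweigh the error they cause. Only the second-order part of $V^z-v^*$ remains, and it contributes $O(\delta^3)$.

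**Lemma 5.1** (MVI up to a Cubic Error). *For all $z\in\mathcal Z$ and $p\in\mathcal Z^*$,*
$$\langle F(z),z-p\rangle\ge-h^3\|z-p\|_1^3.$$

*Proof.* Let $\delta=\|z-p\|_1$. If $h\delta\ge1$, the claim follows from $\|F(z)\|_\infty\le h$. So suppose $h\delta<1$. Write $p=(x^*,y^*)$ and define
$$\xi_s=x_s^\top Q_s^*y_s^*-v^*(s)\ge0,\qquad\zeta_s=v^*(s)-x_s^{*\top}Q_s^*y_s\ge0,\qquad\Gamma=\sum_s(\xi_s+\zeta_s).$$
Expanding the products gives $\langle F(z;v^*,v^*),z-p\rangle=\Gamma$ and
$$x_s^\top Q_s^*y_s-v^*(s)=\xi_s-\zeta_s+(x_s-x_s^*)^\top Q_s^*(y_s-y_s^*).$$
The right side has absolute value at most $\Gamma+h\delta^2$. By (5) and (2),
$$\|F(z)-F(z;v^*,v^*)\|_\infty\le\|V^z-v^*\|_\infty\le h\Gamma+h^2\delta^2 .$$
Therefore $\langle F(z),z-p\rangle\ge(1-h\delta)\Gamma-h^2\delta^3\ge-h^3\delta^3$. ∎

Inserting this lemma into the matrix-game argument gives the next theorem. The proof is in Appendix B.

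**Theorem 5.2** (Local Linear Convergence). *Let*
$$\theta=\frac{\eta^2}{2^9\kappa^2},\qquad\rho=\frac{\eta}{2^{13}\kappa^2h^3(Sn)^{3/2}}.$$
*If $d(z^1)\le\rho$, then OGDA satisfies $d(z^t)^2\le4(1-\theta)^{t-1}d(z^1)^2$ for all $t\ge1$.*

The radius $\rho$ is proportional to $\eta$, whereas the radius in [12] is proportional to $\eta^2$.

## 6 Conclusion

The linear rate of Homotopy-PO can be proved with the Euclidean potential of matrix games, because the MVI holds in every zero-sum discounted Markov game up to a cubic error. The resulting analysis of OGDA is local. It does not decide whether OGDA alone converges from every initial pair.

## References

[1] I. Anagnostides, I. Panageas, G. Farina and T. Sandholm. Optimistic policy gradient in multi-player Markov games with a single controller: Convergence beyond the Minty property. arXiv:2312.12067, 2023.

[2] S. Cen, Y. Chi, S. S. Du and L. Xiao. Faster last-iterate convergence of policy optimization in zero-sum Markov games. *ICLR*, 2023.

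[3] C. Daskalakis, D. J. Foster and N. Golowich. Independent policy gradient methods for competitive reinforcement learning. *NeurIPS*, 2020.

[4] J. Diakonikolas, C. Daskalakis and M. I. Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. *AISTATS*, 2021.

[5] J. Filar and K. Vrieze. *Competitive Markov Decision Processes*. Springer, 1997.

[6] A. Gilpin, J. Peña and T. Sandholm. First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. *Mathematical Programming* 133:279–298, 2012.

[7] C. Jin, Z. Allen-Zhu, S. Bubeck and M. I. Jordan. Is Q-learning provably efficient? *NeurIPS*, 2018.

[8] Y. Li. Symmetric policy optimization for zero-sum Markov games. arXiv:2610.39328, 2026.

[9] L. D. Popov. A modification of the Arrow–Hurwicz method for search of saddle points. *Mathematical Notes* 28:845–848, 1980.

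[10] A. Rakhlin and K. Sridharan. Optimization, learning, and games with predictable sequences. *NeurIPS*, 2013.

[11] L. S. Shapley. Stochastic games. *PNAS* 39:1095–1100, 1953.

[12] Z. Song, J. D. Lee and Z. Yang. Can we find Nash equilibria at a linear rate in Markov games? *ICLR*, 2023. Numbering follows arXiv:2303.03095.

[13] P. Tseng. On linear convergence of iterative methods for the variational inequality problem. *Journal of Computational and Applied Mathematics* 60:237–252, 1995.

[14] C.-Y. Wei, C.-W. Lee, M. Zhang and H. Luo. Linear last-iterate convergence in constrained saddle-point optimization. *ICLR*, 2021.

[15] C.-Y. Wei, C.-W. Lee, M. Zhang and H. Luo. Last-iterate convergence of decentralized optimistic gradient descent/ascent in infinite-horizon competitive Markov games. *COLT*, 2021.

[16] Y. Yang and C. Ma. $O(T^{-1})$ convergence of optimistic-follow-the-regularized-leader in two-player zero-sum Markov games. *ICLR*, 2023.

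[17] R. Zhang, Q. Liu, H. Wang, C. Xiong, N. Li and Y. Bai. Policy optimization for Markov games: Unified framework and faster convergence. *NeurIPS*, 2022.

## Appendix A. One step of optimistic gradient descent/ascent

The following lemma will be applied on $\mathcal Z$ for OGDA and on each $\mathcal Z_s$ for Averaging OGDA.

**Lemma A.1.** *Consider iteration (8) on a closed convex set $\mathcal C$. Put*
$$\Phi_t(p)=\|\tilde z^t-p\|^2+\tfrac12\|z^t-\tilde z^t\|^2,\qquad r_t=\|z^t-\tilde z^t\|+\|z^{t+1}-\tilde z^t\|.$$
*If $\tau\|g^{t+1}-g^t\|\le\frac18\|z^{t+1}-z^t\|+\epsilon_t$ with $\epsilon_t\ge0$, then for every $p\in\mathcal C$,*
$$2\tau\langle g^{t+1},z^{t+1}-p\rangle\le\Phi_t(p)-\Phi_{t+1}(p)-\tfrac14r_t^2+4\epsilon_t^2.$$

*Proof.* If $u^+$ is the projection of $u-\tau g$ onto $\mathcal C$, then for $q\in\mathcal C$,
$$2\tau\langle g,u^+-q\rangle\le2\langle u-u^+,u^+-q\rangle=\|u-q\|^2-\|u^+-q\|^2-\|u^+-u\|^2.\tag{11}$$
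Applying this to the two updates gives
$$\begin{aligned}
2\tau\langle g^{t+1},\tilde z^{t+1}-p\rangle&\le\|\tilde z^t-p\|^2-\|\tilde z^{t+1}-p\|^2-\|\tilde z^{t+1}-\tilde z^t\|^2,\\
2\tau\langle g^t,z^{t+1}-\tilde z^{t+1}\rangle&\le\|\tilde z^{t+1}-\tilde z^t\|^2-\|z^{t+1}-\tilde z^{t+1}\|^2-\|z^{t+1}-\tilde z^t\|^2.
\end{aligned}$$
Since $\|z^{t+1}-z^t\|\le r_t$, Young's inequality gives
$$2\tau\langle g^{t+1}-g^t,z^{t+1}-\tilde z^{t+1}\rangle\le\tfrac12\|z^{t+1}-\tilde z^{t+1}\|^2+\tfrac1{16}r_t^2+4\epsilon_t^2.$$
Add these three inequalities. The result follows from the Cauchy–Schwarz bound $\frac12\|z^t-\tilde z^t\|^2+\|z^{t+1}-\tilde z^t\|^2\ge\frac13r_t^2$ and from $\frac13-\frac1{16}\ge\frac14$. ∎

## Appendix B. Proof for local linear convergence of OGDA

We first transfer the error bound (1) to the matrices that OGDA uses.

**Lemma B.1.** *For every $z\in\mathcal Z$, we have $d(z)\le2\kappa\max_s\operatorname{gap}(Q_s[V^z],z_s)$.*

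*Proof.* Call the maximum $\varepsilon$, and let $G=Q_s[V^z]$. Both $V^z(s)=x_s^\top Gy_s$ and $\operatorname{val}G$ lie between $\min_a(Gy_s)(a)$ and $\max_b(G^\top x_s)(b)$. They therefore differ by at most $\varepsilon$, and (3) gives $\|V^z-v^*\|_\infty\le h\varepsilon$. Hence $\operatorname{gap}(Q_s^*,z_s)\le(1+2\gamma h)\varepsilon\le2h\varepsilon$. Now apply (1). ∎

**Proof of Theorem 5.2.** Use the notation of Lemma A.1 with $\mathcal C=\mathcal Z$. By (6) and (10), its hypothesis holds with $\epsilon_t=0$. Define $\lambda_t\ge0$ by
$$\lambda_t^2=\min_{p\in\mathcal Z^*}\Phi_t(p)=d(\tilde z^t)^2+\tfrac12\|z^t-\tilde z^t\|^2 .$$

*Step I: One-step analysis.* Let $p$ attain the minimum. The triangle and Cauchy–Schwarz inequalities give $\|z^t-p\|\le2\lambda_t$. By (7), (6) and nonexpansiveness of $\mathcal P$,
$$\|z^{t+1}-p\|\le\|\tilde z^t-p\|+\tfrac18\|z^t-p\|\le2\lambda_t.$$
Lemmas A.1 and 5.1, together with $\|\cdot\|_1\le\sqrt{Sn}\,\|\cdot\|$, now yield
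$$\lambda_{t+1}^2\le\Phi_{t+1}(p)\le\lambda_t^2-\tfrac14r_t^2+16\eta h^3(Sn)^{3/2}\lambda_t^3.\tag{12}$$
The coefficient of $\lambda_t^3$ equals $\theta/\rho$.

*Step II: Progress.* Let $q\in\mathcal Z_s$. By (11) and $\eta\|F_s(z^t)\|\le\eta h\sqrt n\le1$,
$$\eta\langle F_s(z^t),z_s^t-q\rangle\le\|z_s^t-z_s^{t+1}\|+\langle\tilde z_s^t-z_s^{t+1},z_s^{t+1}-q\rangle\le3r_t.$$
The maximum of the left side over $q$ is $\eta\operatorname{gap}(Q_s[V^{z^t}],z_s^t)$. So Lemma B.1 gives $d(z^t)\le6\kappa r_t/\eta$. As $\kappa/\eta\ge1$,
$$\lambda_t\le d(z^t)+2\|z^t-\tilde z^t\|\le8\kappa r_t/\eta .$$
This says that $\frac14r_t^2\ge2\theta\lambda_t^2$.

*Step III: Induction.* Substituting into (12) gives
$$\lambda_{t+1}^2\le\big(1-2\theta+\theta\lambda_t/\rho\big)\lambda_t^2.$$
Since $\lambda_1=d(z^1)\le\rho$, induction gives $\lambda_t\le\rho$ and $\lambda_t^2\le(1-\theta)^{t-1}d(z^1)^2$. Finally, $d(z^t)\le2\lambda_t$ by Step I. ∎

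## Appendix C. Proofs for global convergence and geometric boundedness of Averaging OGDA

We have $0\le\underline V^1\le v^*\le\overline V^1\le h$. Suppose the same holds at all times up to $t$. Then (9) and monotonicity of $Q_s[\cdot]$ give
$$0\le\underline V^{t+1}(s)\le\min_a(Q_s^*\hat y_s^t)(a)\le v^*(s)\le\max_b(Q_s^{*\top}\hat x_s^t)(b)\le\overline V^{t+1}(s)\le h.\tag{13}$$
By induction, (13) holds for all $t\ge1$. In particular, (5) applies to the value estimates.

### C.1 Global convergence

**Proof of Theorem 4.1.** Put $K=4h/\eta'$.

*Step I: Regret.* Each average in (9) gives weight $\alpha_t$ to its newest term, and all terms lie in $[0,h]$. So each value estimate changes by at most $h\alpha_t$ from time $t$ to time $t+1$. This includes $t=1$, since $\alpha_1=1$. By (5) and (10), Lemma A.1 applies on each $\mathcal Z_s$ with $\epsilon_t=\alpha_t/8$.

Fix $s$ and $p\in\mathcal Z_s$, and let $\ell_j=\langle g_s^j,z_s^j-p\rangle$. On $\mathcal Z_s$ we have
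$$0\le\Phi_j(p)\le6,\qquad 2\eta'\ell_1\le4\eta'h\sqrt n\le\tfrac12,\qquad\sum_{j\ge1}\alpha_j^2\le\frac{4h^2}{2h-1}\le4h.$$
Telescoping Lemma A.1 therefore gives, for all $1\le i\le t$,
$$\sum_{j=i}^t\ell_j\le\frac{1}{2\eta'}\Big(6+\frac12+\frac h4\Big)\le K.$$
The weights $\alpha_t^j$ increase with $j$. With $\alpha_t^0=0$, it follows that
$$\sum_{j=1}^t\alpha_t^j\ell_j=\sum_{i=1}^t(\alpha_t^i-\alpha_t^{i-1})\sum_{j=i}^t\ell_j\le K\alpha_t.\tag{14}$$

*Step II: Recursion.* Let $W_t=\|\overline V^t-\underline V^t\|_\infty$ and $U_t=\sum_{j\le t}\alpha_t^jW_j$. By (9),
$$\overline V^{t+1}(s)-\underline V^{t+1}(s)=\max_{p\in\mathcal Z_s}\sum_{j=1}^t\alpha_t^j\langle g_s^j,-p\rangle .$$
Also $-\langle g_s^j,z_s^j\rangle=x_s^{j\top}\big(Q_s[\overline V^j]-Q_s[\underline V^j]\big)y_s^j\le\gamma W_j$. Combining these with (14) gives
$$W_{t+1}\le K\alpha_t+\gamma U_t.$$

We claim that $U_t\le2hK\alpha_t$. This holds for $t=1$, since $U_1\le h$. If it holds at $t$, then
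$$W_{t+1}\le(1+2\gamma h)K\alpha_t=(2h-1)K\alpha_t,$$
and so
$$U_{t+1}=(1-\alpha_{t+1})U_t+\alpha_{t+1}W_{t+1}\le(2h-\alpha_{t+1})K\alpha_t=2hK\alpha_{t+1}.$$
This proves the claim, and with it $W_{t+1}\le2hK\alpha_t$ for all $t\ge1$. By (1), (13) and $\alpha_t\le2h/t$,
$$d(\hat z^t)\le\frac\kappa hW_{t+1}\le2\kappa K\alpha_t\le\frac{16\kappa h^2}{\eta't}.\qquad∎$$

### C.2 Geometric boundedness

**Proof of Theorem 4.2.** Let $p=(x^*,y^*)$ be the point of $\mathcal Z^*$ nearest to $z^1$, and let $D_t=2^{t-1}h\,d(z^1)$. We show by induction that, for all $s$,
$$\|(\underline V^t,\overline V^t)-(v^*,v^*)\|_\infty\le h\sqrt n\,D_t,\qquad\|z_s^t-p_s\|\le D_t,\qquad\|\tilde z_s^t-p_s\|\le D_t.\tag{15}$$
For $t=1$, this follows from (4) and $v^*=V^{\dagger,y^*}=V^{x^*,\dagger}$. By (5) and (10), the first two bounds in (15) at any time $j$ imply
$$\|g_s^j-F_s(p)\|_\infty\le2h\sqrt n\,D_j,\qquad\eta'\|g_s^j-F_s(p)\|\le D_j/4.\tag{16}$$

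Assume (15) up to time $t$. Compare (9) with $v^*(s)=\min_a(Q_s^*y_s^*)(a)=\max_b(Q_s^{*\top}x_s^*)(b)$. Averages, minima and maxima are nonexpansive for $\|\cdot\|_\infty$, so (16) gives the first bound at time $t+1$. Next, (7), (8) and (16) give
$$\|z_s^{t+1}-p_s\|\le D_t+D_t/4\le D_{t+1}.$$
Thus (16) also holds for $j=t+1$, and in the same way
$$\|\tilde z_s^{t+1}-p_s\|\le D_t+D_{t+1}/4\le D_{t+1}.$$

This proves (15). Hence $z^1,\dots,z^t$ lie within $\sqrt S\,D_t$ of $p$, and so does their average $\hat z^t$. ∎

## Appendix D. Proof for global linear convergence

**Proof of Theorem 3.1.** Put
$$N=\frac{16\kappa h^2}{\rho\min\{\eta,\eta'\}}=\frac{2^{17}\kappa^3h^5(Sn)^{3/2}}{\eta\min\{\eta,\eta'\}}.$$
The definitions give $T_0=8N^2$, $c\eta^2=\theta/16$ and $N\ge6/\theta$. The first $k$ epochs contain $\sum_{i=1}^k(2^i+4^i)\le2\cdot4^k$ iterations.

For $t<T_0$, the theorem follows from $d(z^t)^2\le4S$. So let $t\ge T_0$. The least $k_0$ with $2^{k_0}\ge N$ satisfies $2\cdot4^{k_0}\le T_0$. Hence iteration $t$ lies in an epoch $k+1$ with $2^k\ge N$, and $t\le8\cdot4^k$.

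By Theorem 4.1, the calls to OGDA in epochs $k$ and $k+1$ both start within $\rho$ of $\mathcal Z^*$. We follow the squared distance to $\mathcal Z^*$ through these two epochs.

- At the end of epoch $k$ it is at most $4\rho^2(1-\theta)^{4^k-1}$, by Theorem 5.2.
- Averaging OGDA in epoch $k+1$ multiplies it by at most $Sh^2\,16^{2^k}/4$, by Theorem 4.2. This covers both the played pairs and the output.
- OGDA in epoch $k+1$ multiplies it by at most a further factor $4$, by Theorem 5.2.

Consequently,
$$d(z^t)^2\le4Sh^2\rho^2\cdot16^{2^k}(1-\theta)^{4^k-1}.$$
Here $4Sh^2\rho^2\le\frac12\le1-\theta$. Also $\theta2^k\ge6$, so $16\le e^3\le(1-\theta)^{-2^{k-1}}$. Therefore
$$d(z^t)^2\le(1-\theta)^{4^k/2}\le(1-\theta)^{t/16}\le(1-c\eta^2)^t,$$
where the last step is Bernoulli's inequality. This is at most the bound stated in the theorem. ∎
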